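\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\bt}{b_1^{(2)}}
\newcommand{\rank}{\operatorname{rank}}
\def\phi{\varphi}

\begin{document}

\title[Two-generator subgroups of mapping tori]{On two-generator subgroups of mapping tori of torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

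\begin{abstract}
Andrew, Bering, Kapovich and Vidussi showed that a two-generator subgroup of the mapping torus of an injective endomorphism of a free group $\Gamma$ is free or conjugate to a finitary sub-mapping torus. We generalize their theorem to all torsion-free groups $\Gamma$, with finite Kurosh rank in place of finite rank. For torsion-free hyperbolic $\Gamma$ we show that the original dichotomy can fail only because of subgroups that virtually embed in $\Gamma$. It holds verbatim for the locally quasiconvex cubulated ones and, apart from abelian subgroups, for all subgroups of limit groups. It holds for all injective endomorphisms of a torsion-free one-relator group exactly when the two-generator subgroups of that group are free. We show that this last criterion is false for hyperbolic groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In many groups of geometric origin, two elements generate either a free group or a subgroup of a very special kind. Jaco and Shalen~\cite[Theorem~VI.4.1]{JS79} proved that a non-free two-generator subgroup of the fundamental group of a closed orientable hyperbolic Haken 3-manifold has finite index. In a right-angled Artin group such a subgroup is abelian, by Baudisch~\cite{Bau81}. In a torsion-free hyperbolic group such subgroups fall into finitely many conjugacy classes, by Delzant~\cite{Del91}. Andrew, Bering, Kapovich and Vidussi~\cite{ABKV} obtained a result of this type for mapping tori of free groups, and Linton~\cite{Lin25} has since described the geometry of all finitely generated subgroups of those groups.

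In this paper we remove the assumption that the base of the mapping torus is free.

Let $\Gamma$ be a group, not necessarily finitely generated, and let $\phi:\Gamma\to\Gamma$ be an injective endomorphism. Its \emph{mapping torus group} is
\[
G_\phi=\langle \Gamma,t\mid txt^{-1}=\phi(x),\ x\in\Gamma\rangle .
\]
Suppose that $s=ut^m$ with $u\in\Gamma$ and $m\ge1$, and that $1\ne V\le\Gamma$ satisfies $sVs^{-1}\le V$. We then call $\langle s,V\rangle$ a \emph{sub-mapping torus with base $V$}, and call it \emph{finitary} if $V$ is finitely generated. The main theorem of~\cite{ABKV} states that if $\Gamma$ is free, then every two-generator subgroup of $G_\phi$ is free or conjugate to a finitary sub-mapping torus.

Our first result assumes only that $\Gamma$ is torsion-free. We count $\Z$ as freely indecomposable.

\begin{theor}\label{thm:A}
Let $\phi$ be an injective endomorphism of a torsion-free group $\Gamma$, and let $H\le G_\phi$ be a two-generator subgroup that is not conjugate into $\Gamma$.

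Then either $H$ is free, or $H$ is conjugate to a sub-mapping torus whose base is a free product of finitely many freely indecomposable groups.
\end{theor}

When $\Gamma$ is free the factors are infinite cyclic, and we recover the theorem of~\cite{ABKV}. Proposition~\ref{prop:bound} also gives a sharp bound on the number of factors. In general the factors need not be finitely generated.

\begin{ex}
Let $\Gamma=\Q$ and let $\phi$ be multiplication by $2/3$. Then $t$ and $1\in\Q$ generate $\Z[1/6]\rtimes\Z$. This group is not free, and by Lemma~\ref{lem:monic} it is not conjugate to a finitary sub-mapping torus.
\end{ex}

For hyperbolic groups, any failure of finite generation can be traced back to $\Gamma$ itself. We write $\bt$ for the first $L^2$-Betti number.

\begin{theor}\label{thm:B}
Let $\Gamma$ be a free product of an arbitrary family of torsion-free hyperbolic groups, and let $\phi$ be an injective endomorphism of $\Gamma$. Then every two-generator subgroup $H\le G_\phi$ satisfies one of the following:
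\begin{enumerate}
\item $H$ is free;
\item $H$ is conjugate to a finitary sub-mapping torus;
\item $H$ contains a finitely generated non-cyclic subgroup $K$ such that $\bt(K)<1$ and a finite index subgroup of $K$ embeds in $\Gamma$.
\end{enumerate}
If $\Gamma$ is hyperbolic and $G_\phi$ does not contain $F_2\times\Z$, then (1) or (2) holds.
\end{theor}

The last statement applies, for instance, whenever $\Gamma$ and $G_\phi$ are both hyperbolic. For many groups $\Gamma$ we can exclude (3) for all $\phi$, and we can also allow any number of generators. A group is \emph{cubulated} if it acts properly and cocompactly on a CAT(0) cube complex. It is \emph{fibered} if it maps onto $\Z$ with nontrivial finitely generated kernel. A torsion-free locally quasiconvex hyperbolic group has no fibered subgroups, since quasiconvex subgroups have finite height~\cite{GMRS}. In a \emph{free-by-cyclic} group we allow the free kernel to have infinite rank.

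\begin{theor}\label{thm:C}
Let $\Gamma$ be one of the following:
\begin{enumerate}[label=(\alph*)]
\item a free product of an arbitrary family of torsion-free cubulated hyperbolic groups without fibered subgroups, for example locally quasiconvex ones;
\item any subgroup of a limit group;
\item any subgroup of a torsion-free, virtually free-by-cyclic, locally quasiconvex hyperbolic group.
\end{enumerate}
Let $\phi$ be an injective endomorphism of $\Gamma$ and let $1\neq H\le G_\phi$ be generated by $k$ elements. Then $\bt(H)\in\{0,1,\dots,k-1\}$. The value is $k-1$ if and only if $H$ is free of rank $k$. It is $0$ if and only if $H$ is cyclic, conjugate to an abelian subgroup of $\Gamma$, or conjugate to a finitary sub-mapping torus.

In particular, every two-generator subgroup of $G_\phi$ is free, or conjugate to a finitary sub-mapping torus, or (in case (b) only) conjugate to a subgroup $\Z^2\le\Gamma$.
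\end{theor}

The hypothesis on fibered subgroups in (a) is necessary, even if we ignore the subgroups of $\Gamma$.

\begin{corol}\label{cor:D}
For a torsion-free cubulated hyperbolic group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item $\Gamma$ has no fibered subgroups.
\item For every injective endomorphism $\phi$ of $\Gamma$, every finitely generated non-cyclic $H\le G_\phi$ with $\bt(H)=0$ is conjugate into $\Gamma$ or conjugate to a finitary sub-mapping torus.
\end{enumerate}
\end{corol}

For one-relator groups we can say exactly when the two-generator dichotomy holds.

\begin{corol}\label{cor:E}
For a finitely generated torsion-free one-relator group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item Every two-generator subgroup of $\Gamma$ is free.
\item For every injective endomorphism $\phi$ of $\Gamma$, every two-generator subgroup of $G_\phi$ is free or conjugate to a finitary sub-mapping torus.
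\end{enumerate}
\end{corol}

Here (1) is necessary for (2) in any group, and one might hope that it is sufficient for all torsion-free hyperbolic groups. It is not.

\begin{theor}\label{thm:F}
There are a closed hyperbolic 3-manifold group $\Gamma$, all of whose two-generator subgroups are free, and an automorphism $\phi$ of $\Gamma$, such that $G_\phi$ has a two-generator subgroup that is neither free nor conjugate to a finitary sub-mapping torus.
\end{theor}

The proof in~\cite{ABKV} rests on the invariant graph pairs of Feighn and Handel~\cite{FH99}. Our proof of Theorem~\ref{thm:A} follows instead the orbit of one generator under conjugation by the other. A single relation forces all but finitely many terms of this orbit to satisfy an equation over the preceding terms, and adjoining such an element cannot increase Kurosh rank. For rank in free groups the latter principle is well known; see Rosenmann and Ventura~\cite{RV21}. For Theorem~\ref{thm:B} we use a relative form of L\"uck's mapping torus argument to pass the inequality $\bt<1$ to the mapping tori of the free factors, and then to the vertex groups of a JSJ decomposition. Relative $L^2$-Betti numbers were earlier used to study coherence by Jaikin-Zapirain, Linton and S\'anchez-Peralta~\cite{JLS25}.

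\begin{rem}
We have not proved Theorem~\ref{thm:C} for all torsion-free locally quasiconvex hyperbolic groups, although conjecturally all of them belong to (c); see \cite[Conjecture~1.6]{AW23} and \cite[Section~1]{Lin25}. We also do not know whether the group $K$ in Theorem~\ref{thm:B} can be chosen to have two generators.
\end{rem}

\section{Standard subgroups of mapping torus groups}

\begin{conv}
Throughout, $\Gamma$ is a torsion-free group and $\phi$ is an injective endomorphism of $\Gamma$, so that $G_\phi$ is torsion-free. The homomorphism $\pi:G_\phi\to\Z$ is given by $\pi(\Gamma)=0$ and $\pi(t)=1$. Actions on trees are without inversions.
\end{conv}

\begin{df}\label{df:standard}
A subgroup $H\le G_\phi$ is \emph{standard} if $H=\langle s,S\rangle$, where $S\subset\Gamma$ is finite and $s=ut^m$ with $u\in\Gamma$ and $m\ge1$. For such a subgroup we let $\psi:\Gamma\to\Gamma$ be conjugation by $s$, and we put
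\[
V_n=\langle \psi^j(S)\mid 0\le j\le n\rangle,\qquad V=\bigcup_{n\ge0}V_n,\qquad N=H\cap\ker\pi .
\]
\end{df}

Thus $H$ is cyclic if $V=1$, and is a sub-mapping torus with base $V$ otherwise. The following reduction is the one made in \cite{FH99,ABKV}.

\begin{lem}\label{lem:standard}
A $k$-generator subgroup of $G_\phi$ is conjugate into $\Gamma$ or conjugate to a standard subgroup with $|S|\le k-1$. A standard subgroup is isomorphic to the mapping torus group of $\psi|_V$, and $N=\bigcup_{n\ge0}s^{-n}Vs^n$.
\end{lem}

\begin{proof}
Any finite subset of $\ker\pi=\bigcup_n t^{-n}\Gamma t^n$ is conjugated into $\Gamma$ by a power of $t$. If the subgroup is not contained in $\ker\pi$, Nielsen moves give generators $ut^m,h_2,\dots,h_k$ with $m\ge1$ and $u,h_2,\dots,h_k\in\ker\pi$. The first statement follows.

Each element of the mapping torus group of $\psi|_V$ has the form $s^{-i}xs^j$ with $x\in V$ and $i,j\ge0$. Its image in $H$ lies in $\ker\pi$ only if $i=j$, and is then trivial only if $x=1$. This proves the second statement.
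\end{proof}

\begin{lem}\label{lem:monic}
Let $H\le G_\phi$ be conjugate to a finitary sub-mapping torus. Let $x$ denote the action of the positive generator of $\pi(H)$ on $H_1(H\cap\ker\pi;\Z)$. Then $x$ satisfies a monic integer polynomial.
\end{lem}

\begin{proof}
We may assume that $H$ is standard and $V$ is finitely generated. The image $L$ of $V$ in $H_1(N;\Z)$ is a finitely generated abelian group with $xL\subseteq L$. So a monic integer polynomial in $x$ annihilates $L$, and it then annihilates $H_1(N;\Z)=\bigcup_n x^{-n}L$.
\end{proof}

\section{Kurosh rank}

Let a subgroup $U\le\Gamma$ act on a tree $T$ with trivial edge stabilizers. A finitely generated $W\le U$ decomposes as
\[
W=W_1*\dots*W_p*F_q,
\]
where the $W_i$ represent the conjugacy classes of nontrivial vertex stabilizers in $W$, and $F_q$ is free of rank $q$. The \emph{Kurosh rank} of $W$ is $\kappa_T(W)=p+q$. By Grushko's theorem, $\kappa_T(W)\le\rank(W)$.

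\begin{lem}\label{lem:dependent}
Let $W\le U$ be finitely generated, let $g\in U$ and put $W'=\langle W,g\rangle$. If $\kappa_T(W')>\kappa_T(W)$, then the natural epimorphism $W*\Z\to W'$ sending the generator of $\Z$ to $g$ is an isomorphism.
\end{lem}

\begin{proof}
Decompose $W$ as above, and similarly write $W'=B_1*\dots*B_{p'}*F_{q'}$. Each $W_i$ is conjugate in $W'$ into one of the $B_j$. Let $B_1,\dots,B_a$ be those that occur, so that $a\le p$. Killing them yields a free product of $\kappa_T(W')-a$ nontrivial torsion-free groups which is generated by $q+1$ elements. As $\kappa_T(W')\ge p+q+1$, Grushko's theorem shows that $a=p$ and that this quotient is $F_{q+1}$. After renumbering,
\[
W'=B_1*\dots*B_p*F_{q+1},
\]
and $W_i$ is conjugate into $B_i$. If $p=0$ we are done, since $F_{q+1}$ is Hopfian.

Suppose that $p\ge1$. Realize $W*\Z$ and $W'$ by graphs of groups with $p$ vertices, $p+q$ edges, trivial edge groups, and vertex groups $W_i$ and $B_i$ respectively. Let $\widehat T$ and $T'$ be the Bass--Serre trees. The kernel $C$ of $W*\Z\to W'$ acts freely on $\widehat T$, and $W'$ acts on the connected graph $Y=C\backslash\widehat T$. The vertex set $\bigsqcup_i W'/W_i$ of $Y$ maps equivariantly onto the vertex set $\bigsqcup_i W'/B_i$ of $T'$. Writing $\widetilde C_0$ for the $0$-chains with coefficient sum zero, we obtain surjections
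\[
C_1(Y;\Q)\xrightarrow{\ \partial\ }\widetilde C_0(Y;\Q)\longrightarrow\widetilde C_0(T';\Q)\cong C_1(T';\Q).
\]
The two ends are free $\Q W'$-modules of rank $p+q$. By Kaplansky's theorem~\cite{Kapl69}, a square matrix over a group algebra of characteristic zero is invertible if it has a one-sided inverse. Hence the composition is injective. So $\partial$ is injective, $Y$ is a tree, and $C\cong\pi_1(Y)$ is trivial.
\end{proof}

\begin{prop}\label{prop:bound}
Let $H=\langle s,v\rangle$ be a standard subgroup and put $v_j=\psi^j(v)$. Suppose that $v_0,\dots,v_d$ satisfy a nontrivial relation. Then $V$ is not a free product of more than $d$ nontrivial groups.
\end{prop}

\begin{proof}
We may assume that $v\ne1$ and that $d$ is minimal. Then $d\ge1$, the group $V_{d-1}$ is free on $v_0,\dots,v_{d-1}$, and the map $V_{d-1}*\Z\to V_d$ given by $v_d$ is not injective. For $n\ge d$, applying $\psi^{n-d}$ shows that the map $V_{n-1}*\Z\to V_n$ given by $v_n$ is not injective on the subgroup $\langle v_{n-d},\dots,v_{n-1}\rangle*\Z$.

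Let $V=B_1*\dots*B_l$ with all $B_i\ne1$, and let $T$ be a Bass--Serre tree for this decomposition. Lemma~\ref{lem:dependent} gives $\kappa_T(V_n)\le\kappa_T(V_{n-1})$ for $n\ge d$. Hence $\kappa_T(V_n)\le\kappa_T(V_{d-1})\le d$ for these $n$. For large $n$ the group $V_n$ meets every $B_i$ nontrivially, so $l\le\kappa_T(V_n)\le d$.
\end{proof}

The bound is attained when $\psi$ cyclically permutes a basis of $F_d$ containing $v$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:standard} we may assume that $H=\langle s,v\rangle$ is standard. If the $v_j$ freely generate $V$, then $H=\langle s,v_0,v_1,\dots\mid sv_js^{-1}=v_{j+1}\rangle$ is free. Otherwise Proposition~\ref{prop:bound} applies for some $d$. Then either $V=1$ and $H$ is cyclic, or $V$ has a free decomposition with the largest possible number of nontrivial factors. These factors are freely indecomposable.
\end{proof}

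\section{The first \texorpdfstring{$L^2$}{L2}-Betti number}

We use the following standard facts; see \cite{CG86} and \cite[Chapters~6 and~7]{Luc02}.

\begin{prop}\label{prop:L2}
Let $G$ be an infinite group.
\begin{enumerate}
\item If $G_0\le G$ has finite index, then $\bt(G_0)=[G:G_0]\,\bt(G)$.
\item If $G$ is amenable, or is the mapping torus group of an injective endomorphism of a finitely generated group, then $\bt(G)=0$.
\item If $G$ is generated by $k$ elements, then $\bt(G)\le k-1$, with equality if and only if $G$ is free of rank $k$.
\item If $G$ acts on a tree with amenable edge stabilizers, then $\sum_x\bt(G_x)\le\bt(G)$, where $x$ runs over representatives of the vertex orbits.
\item If $G$ is a free product of $l$ infinite groups, then $\bt(G)\ge l-1$.
\item If $G$ is an ascending union of subgroups $G_n$, then $\bt(G)\le\sup_n\bt(G_n)$.
\end{enumerate}
\end{prop}

For (3), note that the $\ell^2$-cycles of the Cayley graph have dimension $k-1$, and that a nontrivial relation provides a nonzero cycle which is a boundary; compare~\cite{Pic06}. Parts (4) and (5) come from the Mayer--Vietoris sequence.

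Let $\mathcal A$ be the class of torsion-free groups satisfying the strong Atiyah conjecture over $\Q$. It is closed under subgroups, directed unions and extensions with quotient $\Z$ \cite{Lnl93}, \cite[Chapter~10]{Luc02}. In particular $G_\phi\in\mathcal A$ whenever $\Gamma\in\mathcal A$. For $1\ne G\in\mathcal A$, the division closure $\D_G$ of $\Q G$ in the algebra of affiliated operators is a division ring. If $I_G$ is the augmentation ideal, then
\[
\dim_{\D_G}(\D_G\otimes_{\Q G}I_G)=\bt(G)+1 ,
\]
and $\bt(G)=0$ is equivalent to $H^1(G;\D_G)=0$. If $G=N\rtimes\langle s\rangle$, then $\D_G$ is the Ore localization of the skew Laurent polynomial ring $\D_N[s^{\pm1}]$.

The next argument is familiar from the study of the Thurston norm~\cite{FL19}.

\begin{lem}\label{lem:bounded}
Let $\Gamma\in\mathcal A$ and let $H\le G_\phi$ be standard with $\bt(H)<1$. Then the numbers $\bt(V_n)$ are bounded. In particular $\bt(V)$ and $\bt(N)$ are finite.
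\end{lem}

\begin{proof}
As $\bt(H)$ is an integer, it is zero. Put $R=\D_N[s^{\pm1}]$ and $\mathcal M=\D_N\otimes_{\Q N}I_N$, and write $[x]=1\otimes(x-1)$ for $x\in N$. Conjugation by $s$ on both tensor factors makes $\mathcal M$ a left $R$-module. If $f:\mathcal M\to\D_H$ is $R$-linear, then $\delta(xs^i)=f([x])$ defines a derivation $H\to\D_H$ with $\delta(s)=0$. It is inner, say $\delta(h)=(h-1)c$, and $\delta(s)=0$ forces $c=0$. Thus $f=0$. So $\D_H\otimes_R\mathcal M=0$, which means that $\mathcal M$ is a torsion module.

For each $v\in S$ there is therefore a relation
\[
[\psi^e(v)]=\sum_{0\le j<e}c_j[\psi^j(v)],\qquad c_j\in\D_N,\quad e=e(v)\ge0 .
\]
Now $\mathcal M$ is the direct limit of the modules $\D_{W_L}\otimes_{\Q W_L} I_{W_L}$, where $W_L=\langle s^jSs^{-j}\mid |j|\le L\rangle$. Choose $L\ge\max e(v)$ so that these finitely many relations hold for $W_L$. Conjugate them by $s^i$, where $L\le i\le n-L$. We find that in $\D_{V_n}\otimes_{\Q V_n} I_{V_n}$ the element $[\psi^{i+e}(v)]$ is a combination of the $[\psi^j(v)]$ with $0\le j<i+e$. So this module is spanned by at most $2L|S|$ elements. The last statement follows from Proposition~\ref{prop:L2}(6).
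\end{proof}

Free groups belong to $\mathcal A$~\cite{Lnl93}, and a free group with finite $\bt$ has finite rank. Hence:

\begin{cor}\label{cor:free}
If $P=F\rtimes\Z$ is finitely generated, $F$ is free and $\bt(P)<1$, then $F$ has finite rank.
\end{cor}

\section{Mapping tori of hyperbolic groups}

In this section we do not assume that $\Gamma\in\mathcal A$. We use Sela's theorem~\cite{Sel97} that every injective endomorphism of a one-ended torsion-free hyperbolic group is surjective.

A free product $\Gamma$ of torsion-free hyperbolic groups is a free product of a free group and of one-ended hyperbolic groups. We call the conjugates of the latter the \emph{one-ended factors} of $\Gamma$. Every freely indecomposable non-cyclic subgroup of $\Gamma$ lies in one of them.

\begin{lem}\label{lem:reduction}
Let $\Gamma$ be a free product of torsion-free hyperbolic groups and let $H\le G_\phi$ be standard. Suppose that $V$ is not finitely generated, and that the number of nontrivial factors in a free decomposition of $V$ is bounded.

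Then there are a one-ended factor $A$ of $\Gamma$, an element $\sigma\in H$ normalizing $A$ with $\pi(\sigma)>0$, and a finitely generated subgroup $P\le H\cap(A\rtimes\langle\sigma\rangle)$, such that $P\cap A$ is not finitely generated and $\bt(P)\le\bt(H)$.
\end{lem}

\begin{proof}
By the Kurosh subgroup theorem,
\[
V=Q_1*\dots*Q_p*F_q,\qquad Q_i=V\cap A_i,
\]
where the $A_i$ represent the $V$-conjugacy classes of one-ended factors that meet $V$ nontrivially. By hypothesis $p$ and $q$ are finite. The group $\psi(A_i)$ lies in a one-ended factor, which contains $\psi(Q_i)\ne1$ and so equals $w_iA_{\tau(i)}w_i^{-1}$ for some $w_i\in V$ and some index $\tau(i)$. Thus $\sigma_i=w_i^{-1}s$ conjugates $A_i$ into $A_{\tau(i)}$ and $Q_i$ into $Q_{\tau(i)}$.

Choose finite sets $S_i\subset Q_i$ such that $\langle S_1,\dots,S_p,F_q\rangle$ contains $S$, $\psi(F_q)$ and all the $w_i$. For $n\ge 0$ let $S_{j,n}\subset Q_{\tau^n(j)}$ be the conjugate of $S_j$ by $\sigma_{\tau^{n-1}(j)}\cdots\sigma_{\tau(j)}\sigma_j$, where $S_{j,0}=S_j$. Let $Q_i'\le Q_i$ be generated by the sets $S_{j,n}$ with $\tau^n(j)=i$. Then $Q_1'*\dots*Q_p'*F_q$ contains $S$ and is mapped into itself by $\psi$. So it equals $V$, and $Q_i'=Q_i$ for all $i$.

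Choose $i$ such that $Q=Q_i$ is not finitely generated, and put $A=A_i$. There must be infinitely many pairs $(j,n)$ with $\tau^n(j)=i$, so $i$ is $\tau$-periodic. Let $l$ be its period and put $\sigma=\sigma_{\tau^{l-1}(i)}\cdots\sigma_i$. Then $\sigma Q\sigma^{-1}\le Q$, and $\sigma A\sigma^{-1}=A$ by Sela's theorem. If $\tau^n(j)=i$ and $n\ge p+l$, then $\tau^{n-l}(j)=i$ and $S_{j,n}=\sigma S_{j,n-l}\sigma^{-1}$. Hence $P=\langle Q,\sigma\rangle$ is finitely generated. The group $P\cap A$ is the ascending union of the groups $\sigma^{-n}Q\sigma^n\cong Q$. If it were finitely generated it would equal one of them, so it is not finitely generated.

It remains to compare Betti numbers. Let $X'$ be the disjoint union of based complexes $X_j$ of type $K(Q_j,1)$. Form $X$ by adding a base vertex, $q$ loops at that vertex and an edge joining it to each $X_j$. Then $\pi_1(X)=V$. We realize $\psi|_V$ by a cellular map $f:X\to X$ that sends $X_j$ to $X_{\tau(j)}$ by a map inducing conjugation by $\sigma_j$. The edge to $X_j$ is sent to a loop representing $w_j$ followed by the edge to $X_{\tau(j)}$.

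Let $(Z_f,Z_f')$ be the mapping torus of $f$ on the pair $(X,X')$, so that $\pi_1(Z_f)=H$. Its $n$-fold cyclic cover is homotopy equivalent as a pair to $(Z_{f^n},Z'_{f^n})$, which has only $p+q$ relative $2$-cells. Therefore $n\,b_2^{(2)}(Z_f,Z_f')\le p+q$ for all $n$, and $b_2^{(2)}(Z_f,Z_f')=0$. This is the argument of \cite[Theorem~1.39]{Luc02}.

The component of $Z_f'$ containing $X_i$ is homotopy equivalent to the mapping torus of $f^l|_{X_i}$. By Lemma~\ref{lem:standard}, its fundamental group maps isomorphically onto a conjugate of $P$. The exact sequence
\[
H_2(Z_f,Z_f')\to H_1(Z_f')\to H_1(Z_f),
\]
with coefficients in the von Neumann algebra of $H$, now gives $\bt(P)\le\bt(H)$.
\end{proof}

We recall the properties of the canonical JSJ tree; see \cite{Bow98}, \cite[Sections~3 and~4]{GL15} and \cite[Chapter~9]{GL17}.

\begin{prop}\label{prop:JSJ}
Let $A$ be a one-ended torsion-free hyperbolic group that is not a closed surface group. Then $A$ acts with finite quotient on a tree $T$, possibly a point, with the following properties.
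\begin{enumerate}
\item The action extends to $\operatorname{Aut}(A)$, and hence to every semidirect product $A\rtimes\Z$.
\item Edge stabilizers are infinite cyclic. Each edge has exactly one endpoint with non-cyclic stabilizer. Vertices with non-cyclic stabilizer are called \emph{non-elementary}.
\item Distinct edges at a non-elementary vertex have stabilizers with trivial intersection.
\item Each non-elementary vertex $x$ is a \emph{surface vertex}, in which case $A_x$ is free of finite rank, or is \emph{rigid}, in which case the automorphisms of $A$ fixing $x$ induce a finite subgroup of $\operatorname{Out}(A_x)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:one-ended}
Let $A$ be a one-ended torsion-free hyperbolic group and let $M=A\rtimes\Z$. Let $P\le M$ be finitely generated and non-cyclic, with $\bt(P)<1$. Then one of the following holds:
\begin{enumerate}[label=(\roman*)]
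\item $P\not\le A$ and $P\cap A$ is finitely generated;
\item $M$ contains $F_2\times\Z$, and $P$ contains a finitely generated non-cyclic subgroup $K$ such that $\bt(K)\le\bt(P)$ and a finite index subgroup of $K$ embeds in $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $A$ is a closed surface group. Its non-cyclic subgroups have $\bt\ge1$, so $P\not\le A$. The group $P\cap A$ is free or has finite index in $A$, and (i) follows from Corollary~\ref{cor:free}.

Now let $T$ be as in Proposition~\ref{prop:JSJ}, and assume that (ii) fails. Let $T_P$ be a vertex fixed by $P$ if there is one, and the minimal $P$-invariant subtree otherwise. Then $P\backslash T_P$ is finite and $T_P$ has no vertex of valence one. The edge stabilizers $P_e$ are polycyclic, so the vertex stabilizers $P_x$ of $T_P$ are finitely generated. By Proposition~\ref{prop:L2}(4),
\[
\bt(P_x)\le\bt(P)<1 .
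\]
By Proposition~\ref{prop:L2}(5) the non-cyclic group $P$ is freely indecomposable, so $P_e\ne1$ for every edge $e$ of $T_P$.

\smallskip
\noindent\emph{Claim. Let $x\in T_P$ be a non-elementary vertex with $P_x$ non-cyclic. Then $P_x\not\le A$, the group $P_x\cap A$ is finitely generated, and $P_e\not\le A$ for every edge $e$ of $T_P$ at $x$.}
\smallskip

Suppose that $x$ is rigid. As $A\backslash T$ is finite, $M_x/A_x$ is infinite cyclic. By Proposition~\ref{prop:JSJ}(4), some $z\in M_x\setminus A$ centralizes $A_x$. The subgroup $A_x\times\langle z\rangle$ has finite index in $M_x$ and contains $F_2\times\Z$. If $P_x\cap\langle z\rangle=1$, then $P_x\cap(A_x\times\langle z\rangle)$ projects injectively to $A_x$, and (ii) holds with $K=P_x$. So $z^n\in P_x$ for some $n\ge1$. Then $(P_x\cap A)\times\langle z^n\rangle$ has finite index in $P_x$, and hence $P_x\cap A$ is finitely generated. For an edge $e$ at $x$ we have $A_{ze}=A_e$, so $ze=e$ by Proposition~\ref{prop:JSJ}(3). Thus $z^n\in P_e$.

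Suppose that $x$ is a surface vertex. As $P_x$ is non-cyclic and $\bt(P_x)<1$, it is not free, so $P_x\not\le A$. By Corollary~\ref{cor:free} the group $B=P_x\cap A$ is finitely generated. Let $\mathcal E$ be the set of edges at $x$ with nontrivial stabilizer in $B$. There are finitely many $A_x$-orbits of edges at $x$. Also, for a cyclic subgroup $C$ of the free group $A_x$, only finitely many double cosets $BgC$ satisfy $B\cap gCg^{-1}\ne1$, because a pullback of finite graphs is finite. Hence $B\backslash\mathcal E$ is finite.

Now let $e$ be an edge of $T_P$ at $x$. If $e\notin\mathcal E$, then $P_e\not\le A$ because $P_e\ne1$. If $e\in\mathcal E$, we use that the infinite group $P_x/B$ permutes the finite set $B\backslash\mathcal E$. This gives $g\in P_x\setminus A$ and $b\in B$ with $ge=be$, and then $b^{-1}g\in P_e\setminus A$. The claim is proved.

\smallskip
If $T_P$ is a single vertex $x$, then (i) follows from the claim when $x$ is non-elementary, and is clear when $A_x$ is cyclic. So assume that $T_P$ has edges.

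Suppose that $P_e\le A$ for an edge $e$ of $T_P$, and let $x$ be its non-elementary endpoint. By the claim $P_x$ is cyclic. There is a second edge $e'$ of $T_P$ at $x$, and the nontrivial subgroups $P_e$ and $P_{e'}$ of $P_x$ intersect nontrivially. This intersection lies in $A_e\cap A_{e'}$, contrary to Proposition~\ref{prop:JSJ}(3).

So $P_e\not\le A$ for every edge of $T_P$. In particular $P\not\le A$, and $(P\cap A)P_e$ has finite index in $P$. Therefore $P\cap A$ acts on $T_P$ with finite quotient. By the claim its vertex stabilizers are finitely generated, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that (1) and (2) fail. Then $\bt(H)<1$ by Proposition~\ref{prop:L2}(3). By Lemma~\ref{lem:standard} we may assume that $H=\langle s,v\rangle$ is standard or that $H\le\Gamma$.

In the first case $V$ is not finitely generated. The $v_j$ satisfy a relation because $H$ is not free, so Proposition~\ref{prop:bound} allows us to apply Lemma~\ref{lem:reduction}. The resulting subgroup $P$ must satisfy Proposition~\ref{prop:one-ended}(ii). Thus (3) holds and $G_\phi$ contains $F_2\times\Z$.

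In the second case (3) holds with $K=H$. Suppose in addition that $\Gamma$ is hyperbolic. By Grushko's theorem $H$ is freely indecomposable, so it lies in a one-ended factor. There are finitely many conjugacy classes of such factors, and $\phi$ maps each factor into a factor. Hence some $\phi^n(H)$ lies in a one-ended factor $A$ such that $\sigma A\sigma^{-1}\le A$ for some $\sigma\in G_\phi$ with $\pi(\sigma)>0$. By Sela's theorem $\sigma$ normalizes $A$. Proposition~\ref{prop:one-ended}, applied to $P=\phi^n(H)\le A$, shows again that $G_\phi$ contains $F_2\times\Z$.
\end{proof}

\section{Ascending chain conditions}

An endomorphism of a subgroup need not respect any splitting of the ambient group, so cases (b) and (c) of Theorem~\ref{thm:C} require a different argument. Bridson and Howie~\cite[Theorem~2]{BH07} proved the analog of the next proposition for the ordinary first Betti number; compare also \cite[Proposition~4.2]{SR26}. We include a proof for completeness.

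\begin{prop}\label{prop:limit}
If $W$ is a subgroup of a limit group and $\bt(W)<\infty$, then $W$ is finitely generated.
\end{prop}

\begin{proof}
Every limit group embeds in a group obtained from a free group of finite rank by finitely many extensions of centralizers~\cite{KM98}. By induction we may assume that $W\le\Lambda=L*_C(C\times\Z)$, where $L$ is a limit group for which the proposition holds and $C$ is a maximal abelian subgroup of $L$. The group $C$ is finitely generated and malnormal in $L$. By Proposition~\ref{prop:L2}(4) and (5), $W$ is a free product of finitely many freely indecomposable groups with finite $\bt$. So we may assume that $W$ is freely indecomposable and non-cyclic.

In the Bass--Serre tree of $\Lambda$, distinct edges at a vertex of type $L$ have stabilizers with trivial intersection. So no nontrivial element fixes a ray, and $W$ either fixes a vertex or contains a hyperbolic element. In the first case we are done. In the second, let $T_W$ be the minimal subtree. Its edges have nontrivial stabilizers in $W$.

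A vertex $x\in T_W$ of type $L$ meets at least two edges of $T_W$, so $W_x$ is non-abelian by malnormality. It is finitely generated by Proposition~\ref{prop:L2}(4) and induction. Non-abelian limit groups have $\bt\ge1$~\cite{Pic06}. So Proposition~\ref{prop:L2}(4) shows that such vertices $x$ form finitely many $W$-orbits.

The limit group $\Lambda$ is hyperbolic relative to its maximal non-cyclic abelian subgroups, and $W_x$ is relatively quasiconvex~\cite{Dah03}. So the nontrivial intersections of $W_x$ with conjugates of $C\times\Z$ form finitely many $W_x$-conjugacy classes~\cite[Theorem~9.1]{Hru10}. For an edge $e$ of $T_W$ at $x$, the group $W_e$ is such an intersection, and it determines $e$. Thus $W\backslash T_W$ is finite. All vertex stabilizers are finitely generated, and hence so is $W$.
\end{proof}

Kapovich and Weidmann~\cite[Corollary~1.5]{KW04} proved that a torsion-free locally quasiconvex hyperbolic group has finitely many conjugacy classes of freely indecomposable non-cyclic subgroups of any given rank. We need the following known consequence, and include the deduction.

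\begin{lem}\label{lem:acc}
In a torsion-free locally quasiconvex hyperbolic group $\Lambda$, every chain $W_0\le W_1\le\cdots$ of subgroups of bounded rank stabilizes.
\end{lem}

\begin{proof}
Fix $j$ with $W_j\ne1$. For $n\ge j$ let $U_n$ be the smallest free factor of $W_n$ containing $W_j$. These groups form an ascending chain of bounded rank. Take a finite generating set of $W_j$, and let $g_1,\dots,g_l$ be the nontrivial elements among these generators and their pairwise products. Form $\Lambda'$ by amalgamating $\Lambda$ with closed genus two surface groups $\Sigma_1,\dots,\Sigma_l$, identifying $g_i$ with an element of $\Sigma_i$ that is not a proper power. Then $\Lambda'$ is torsion-free and hyperbolic~\cite{BF92}. It is locally quasiconvex, because this property passes to hyperbolic amalgams over cyclic subgroups~\cite{Kap97}.

Put $U_n'=\langle U_n,\Sigma_1,\dots,\Sigma_l\rangle$. By normal forms, $U_n'\cap\Lambda=U_n$. Suppose that $U_n'$ acts on a tree with trivial edge stabilizers. Each $\Sigma_i$ fixes a vertex, which is the only fixed vertex of $g_i$. By Serre's lemma $W_j$ fixes a vertex $x$, and so all the $\Sigma_i$ fix $x$. The stabilizer of $x$ in $U_n$ is a free factor containing $W_j$, so it is $U_n$. Hence $U_n'$ fixes $x$, and $U_n'$ is freely indecomposable.

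The $U_n'$ therefore lie in finitely many conjugacy classes. A quasiconvex subgroup has finite height~\cite{GMRS}, so it is not conjugate to a proper subgroup of itself. It follows that the chain $(U_n')$ stabilizes. So $(U_n)$ stabilizes at a group $U(j)\ge W_j$ which is a free factor of $W_n$ for all large $n$.

For $j\le j'$ the group $U(j)$ is a free factor of $U(j')$, and the ranks of these groups are bounded. By Grushko's theorem they stabilize. The final one contains every $W_j$ and lies in some $W_n$.
\end{proof}

\begin{prop}\label{prop:lqc}
Let $\Lambda$ be a torsion-free, virtually free-by-cyclic, locally quasiconvex hyperbolic group. Then every finitely generated non-cyclic subgroup of $\Lambda$ has $\bt>0$, and every ascending chain of finitely generated subgroups with bounded $\bt$ stabilizes.
\end{prop}

\begin{proof}
Let $\Lambda_0$ be a free-by-cyclic subgroup of finite index. We first find a constant $C$ such that
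\begin{equation}\label{eq:rank}
\rank(L)\le C\,\bt(L)
\end{equation}
for all finitely generated, freely indecomposable, non-cyclic $L\le\Lambda_0$. We may assume that $\Lambda_0$ is not free. By \cite[Theorem~1.2]{FH99}, $\Lambda_0$ is an HNN extension of a finitely generated free group in which one associated subgroup is a free factor. This free factor is quasiconvex, so it has finite height, and in particular it is proper. Abdenbi and Wise~\cite[Theorem~1.3]{AW23} show that $\Lambda_0$ is then the fundamental group of a finite $2$-complex $X$ with \emph{negative immersions}. This means that, for some $c>0$,
\[
\chi(Y)\le-c\cdot\#\{\text{$2$-cells of }Y\}
\]
whenever $Y\to X$ is a combinatorial immersion and $Y$ is finite, connected, not simply connected, and without free faces or isolated edges.

The group $L$ is finitely presented. Folding a finite complex that represents it gives an immersion $Y\to X$ which maps $\pi_1(Y)$ isomorphically onto a conjugate of $L$. Choose such a $Y$ with the fewest cells. It has no free faces. It has no isolated edges either, since $L$ is freely indecomposable and non-cyclic. As
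\[
-\chi(Y)=\bt(L)-b_2^{(2)}(Y)\le\bt(L),
\]
the complex $Y$ has at most $\bt(L)/c$ cells of dimension two. Their perimeters are bounded, and every edge lies on one of them. This proves~\eqref{eq:rank}.

Now let $W\le\Lambda_0$ be finitely generated. Applying \eqref{eq:rank} and Proposition~\ref{prop:L2}(4) and (5) to its Grushko decomposition, we find that $\bt(W)>0$ unless $W$ is cyclic, and that $\rank(W)\le(C+1)\bt(W)+1$. By Proposition~\ref{prop:L2}(1), positivity extends to finitely generated non-cyclic subgroups of $\Lambda$, and the rank of such a subgroup is bounded in terms of its $\bt$. Lemma~\ref{lem:acc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We first check that $\Gamma\in\mathcal A$. In case (a), $\Gamma$ is a directed union of cubulated hyperbolic groups. These are virtually compact special~\cite{Ago13} and so lie in $\mathcal A$~\cite{Sch14}. In case (b), $\Gamma$ is locally indicable and so lies in $\mathcal A$~\cite{JL20}. In case (c), the ambient group has a free normal subgroup with virtually abelian quotient, and so lies in $\mathcal A$~\cite{Lnl93}. Thus $\bt(H)$ is an integer. By Proposition~\ref{prop:L2}(2) and (3), it remains to identify $H$ when $\bt(H)=0$.

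Suppose that $H\le\Gamma$. In case (b), $H$ is abelian~\cite{Pic06}, and in case (c) it is cyclic by Proposition~\ref{prop:lqc}. In case (a), $H$ virtually embeds in a right-angled Artin group~\cite{Ago13,HW08}, so it is virtually RFRS~\cite{Ago08}. Kielak~\cite{Kie20} proved that an infinite finitely generated virtually RFRS group with $\bt=0$ virtually maps onto $\Z$ with finitely generated kernel. If $H$ were non-cyclic it would therefore have a fibered subgroup. Being freely indecomposable, it would also be conjugate into one of the given free factors, a contradiction. So $H$ is cyclic.

By Lemma~\ref{lem:standard} we may now assume that $H$ is standard, and we must show that $V$ is finitely generated. By Lemma~\ref{lem:bounded}, the numbers $\bt(V_n)$ are bounded and $\bt(V)$ is finite. Cases (b) and (c) follow from Propositions~\ref{prop:limit} and~\ref{prop:lqc}.

In case (a), Proposition~\ref{prop:L2}(5) bounds the number of factors in a free decomposition of $V$. If $V$ were not finitely generated, Lemma~\ref{lem:reduction} and Proposition~\ref{prop:one-ended} would give a finitely generated non-cyclic group $K$ with $\bt(K)=0$ and a finite index subgroup $K_0$ that embeds in $\Gamma$. Since $K$ is torsion-free, $K_0$ is non-cyclic. As $\bt(K_0)=0$, this contradicts what we proved for subgroups of $\Gamma$.
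\end{proof}

\section{Applications and sharpness}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Theorem~\ref{thm:C} shows that (1) implies (2). Conversely, let $K\le\Gamma$ be fibered. Then $\bt(K)=0$, and $K$ is not virtually abelian. A finite index subgroup $K_0\le K$ embeds in a right-angled Artin group~\cite{Ago13,HW08}. Every non-abelian subgroup of such a group maps onto $F(a,b)$, by Antol\'in and Minasyan~\cite[Corollary~1.6]{AM15}. Compose such an epimorphism with $a\mapsto1$, $b\mapsto0$ to obtain $\theta:K_0\to\Z$.

Let $\phi$ be the identity, so that $G_\phi=\Gamma\times\langle t\rangle$, and put $H=\{gt^{\theta(g)}\mid g\in K_0\}$. Then $H\cong K_0$, so $\bt(H)=0$, and $H$ is not conjugate into $\Gamma$. The module $H_1(H\cap\ker\pi;\Z)$ maps onto the abelianization of the normal closure of $b$ in $F(a,b)$, which is $\Z[x^{\pm1}]$. By Lemma~\ref{lem:monic}, (2) fails.
\end{proof}

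\begin{proof}[Proof of Corollary~\ref{cor:E}]
A subgroup of $\Gamma$ lies in $\ker\pi$, so it is not conjugate to a sub-mapping torus. Thus (2) implies (1). Conversely, if (1) holds, then $\Gamma$ is free or its relator has primitivity rank at least three, by Louder and Wilton~\cite{LW22}. Such a group is locally quasiconvex hyperbolic, by Linton~\cite[Theorem~1.4]{Lin25}, and virtually free-by-cyclic, by Kielak and Linton~\cite{KL24}. So Theorem~\ref{thm:C}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $E$ be the fundamental group of the manifold obtained by $0$-surgery on the two-bridge knot $7_5$. This knot has no nontrivial exceptional surgeries, by the classification of Brittenham and Wu~\cite{BW01}. So the manifold is closed and hyperbolic. It is Haken, since its first homology is $\Z$. Let $\theta:E\to\Z$ be the abelianization. As $E$ is generated by two meridians, we can write $E=\langle a,b\rangle$ with $\theta(a)=1$ and $\theta(b)=0$. The module $H_1(\ker\theta;\Z)$ is the Alexander module of the knot, namely
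\[
\Z[x^{\pm1}]/(2x^4-4x^3+5x^2-4x+2).
\]
No monic integer polynomial annihilates it, because every nonzero multiple of the displayed polynomial has even leading coefficient.

The non-free two-generator subgroups of $E$ have finite index~\cite[Theorem~VI.4.1]{JS79} and form finitely many conjugacy classes~\cite{Del91}. Choose $m$ larger than all their indices, and put $\Gamma=\theta^{-1}(m\Z)$. Then every two-generator subgroup of $\Gamma$ is free.

Let $\phi$ be conjugation by $a$ on $\Gamma$. The assignments $g\mapsto(g,0)$ for $g\in\Gamma$ and $t\mapsto(a,1)$ embed $G_\phi$ in $E\times\Z$. The subgroup $H=\langle t,b\rangle$ is sent to the graph of $\theta$. So there is an isomorphism $H\cong E$ under which $\pi$ corresponds to $\theta$. Thus $H$ is not free, and by Lemma~\ref{lem:monic} it is not conjugate to a finitary sub-mapping torus.
\end{proof}

\end{document}
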